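\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ones}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
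\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{The decay rate of almost every port-Hamiltonian system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay rate of classical solutions for almost every one-dimensional port-Hamiltonian system. If the boundary dissipation has rank $r\ge1$, then for almost every smooth Hamiltonian density the semigroup, modulo stationary states, either is exponentially stable or decays like $t^{-r}$. The upper and lower bounds match up to logarithms at all large times. This follows from a quantitative form of the Hale--Silkowski criterion: in the critical case, the boundary data of a smooth strictly hyperbolic system determine a rational decay exponent, which is attained for almost all travel times. The main tool is a hitting theorem for linear flows on tori and shrinking targets that may be curved, singular and moving.
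\end{abstract}

\maketitle

\section{Introduction}

The theorems of Batty--Duyckaerts \cite{BD}, Borichev--Tomilov \cite{BT} and Rozendaal--Seifert--Stahn \cite{RSS} convert resolvent growth into decay rates for operator semigroups. For port-Hamiltonian systems on an interval \cite{JZ}, the resolvent is in turn controlled by a family of matrices indexed by the frequency. This has led to characterisations of strong stability \cite{WZ}, of exponential stability \cite{TW,KW} and, in the work of Arora, Schwenninger, Vukusic and Waurick \cite{ASVW}, of quantified semi-uniform stability.

To obtain an actual rate, one still has to find out how close these matrices come to being singular, and this is a Diophantine problem. In \cite{ASVW} it is solved by continued fractions for a family of $2\times2$ systems. Arbitrarily slow rates occur there, while almost every member decays essentially like $t^{-1/2}$. Diophantine rates are also known for strings and for classes of string networks; see \cite{AHT,DZ,RS,CPSST}. For a general system, the phases at which dissipation fails form a real algebraic subset of a torus. This set can be curved and singular, and lower order terms perturb it with the frequency.

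This article addresses the question \emph{``At what rate does a typical port-Hamiltonian system decay, and which feature of the system determines the rate?''} The answer holds for systems of any size, with any dissipative boundary condition and any skew-symmetric lower order term. For almost every smooth density the decay is either exponential or of order $t^{-r}$, where $r$ is the number of dissipating ports (Theorem~\ref{thm:generic}).

We deduce this from a result which needs no genericity at the boundary. Let $K$ be the matrix that reflects outgoing into incoming waves. For rationally independent travel times, the Hale--Silkowski criterion \cite{HV,BC} says that the associated transport system is exponentially stable if and only if the spectral radius of $K\diag(\e^{-\ii\theta_j})$ stays below $1$ on the torus. We show that, when the value $1$ is reached, the rate is governed by the \emph{volume} of the set on which a frequency-dependent version of this spectral radius is close to $1$ (Theorem~\ref{thm:exponent}). The resulting exponent is rational. The value $1/2$ from \cite{ASVW} turns out to be a dividing line: the exponent is at least $1/2$ if every channel is connected to the dissipation through $K$, and at most $1/2$ otherwise.

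The passage to a torus of phases is familiar from quantum graphs \cite{BG}. There, volumes of this kind describe the \emph{density} of narrow resonances \cite{GSS,CT}, and the exponent $r$ agrees with the law for narrow resonances of random matrices with $r$ open channels \cite{FS}. A decay rate depends instead on the single least damped mode below each frequency, so equidistribution is not enough. The substitute is Proposition~\ref{prop:hitting}. Its proof combines Aleksandrov's averaging over unitary perturbations \cite{CMR}, subanalytic geometry, and a second moment argument in the tradition of \cite{Schmidt}. For hitting times of rescaled copies of a fixed target, see \cite{DMS}.

Throughout, $c,C>0$ denote constants which may change from line to line. The torus $\T^d=(\R/2\pi\Z)^d$ carries its normalised measure, $\ones=(1,\dots,1)$, and $\spr$ is the spectral radius.

\subsection*{Organisation of the article}
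Section~\ref{sec:setting} reduces the resolvent to a function on the torus. In Section~\ref{sec:main} we state the main theorems, derive them from four propositions, and give examples. The propositions are proved in Sections~\ref{sec:scale}--\ref{sec:generic}. The facts that we use about semigroups and about subanalytic sets are recalled in Appendices~\ref{app:semigroups} and~\ref{app:definable}.

\section{Port-Hamiltonian operators at high frequencies}\label{sec:setting}

Let $d\ge2$. Fix an invertible symmetric $P_1\in\R^{d\times d}$, a skew-symmetric $P_0\in\R^{d\times d}$ and a matrix $W\in\R^{d\times2d}$ of rank $d$. A \emph{density} is a $C^\infty$ function $\calH$ from $[a,b]$ to the real symmetric positive definite matrices. We write $Q\coloneqq\calH^{-1}$. On $H\coloneqq L^2([a,b];\bbC^d)$ with the norm $\norm{\calH^{1/2}u}_{L^2}$ consider
\[
 \calA u=P_1v'+P_0v,\qquad\text{where } v=\calH u\in H^1\ \text{ and }\ W\begin{bmatrix}v(b)\\v(a)\end{bmatrix}=0 .
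\]
Then $2\re\langle\calA u,u\rangle=q(v(b),v(a))$ with $q(y,x)\coloneqq\langle P_1y,y\rangle-\langle P_1x,x\rangle$. We assume that $q\ge0$ on $\ker W$. Thus $-\calA$ has compact resolvent and generates a contraction semigroup $\calT$ \cite{JZ,WZ}. The \emph{rank of the dissipation} is the rank $r$ of $q$ on $\ker W$. It does not depend on $\calH$.

Let $\Phi_s$ be the fundamental matrix of $v'=-P_1^{-1}(\ii sQ+P_0)v$ with $\Phi_s(a)=1$, and put $T_s\coloneqq W\left[\begin{smallmatrix}\Phi_s(b)\\1\end{smallmatrix}\right]$. For smooth densities $\Phi_s$ is bounded uniformly in $s\in\R$ \cite{TW}. The estimates in \cite[Lemmata~2.5 and~2.6]{ASVW}, whose proofs treat each frequency separately, therefore give
\begin{equation}\label{eq:ASVW}
 1+\norm{\Res(\ii s,-\calA)}\asymp1+\norm{T_s^{-1}}\qquad(s\in\R).
\end{equation}
Here the norm of an inverse that does not exist is $\infty$. As the coefficients are real, it suffices to consider $s\ge0$.

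A density is \emph{strictly hyperbolic} if $P_1^{-1}Q(x)$ has distinct eigenvalues $\lambda_1(x)<\dots<\lambda_d(x)$ for every $x$. Put $\Lambda\coloneqq\diag(\lambda_j)$ and $J\coloneqq\diag(\operatorname{sign}\lambda_j)$. There is then a smooth real matrix function $G$ with
\[
 G^\top P_1G=J,\qquad G^\top QG=|\Lambda|,\qquad\text{and hence}\qquad P_1^{-1}QG=G\Lambda .
\]
The \emph{travel time} of the $j$-th \emph{channel} is $\tau_j\coloneqq\int_a^b|\lambda_j|\dx x$. For $z=G^{-1}v$ define
\begin{equation}\label{eq:inout}
 (z^{\rm in}_j,z^{\rm out}_j)\coloneqq\begin{cases}(z_j(a),z_j(b))&\text{if }\lambda_j>0,\\(z_j(b),z_j(a))&\text{if }\lambda_j<0.\end{cases}
\end{equation}
Then $q=|z^{\rm out}|^2-|z^{\rm in}|^2$. Since $q\ge0$ on the $d$-dimensional space $\ker W$, the boundary condition reads $z^{\rm in}=Kz^{\rm out}$ for a contraction $K$. We set
\[
 D(\theta)\coloneqq\diag(\e^{-\ii\theta_j}),\qquad\rho_0\coloneqq\max_{\theta\in\T^d}\spr(KD(\theta))\le1 .
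\]
The next lemma is the classical asymptotic diagonalisation, arranged so that it preserves $q$.

\begin{lemma}\label{lem:normal}
Let $\calH$ be strictly hyperbolic and $N\ge2$. There are contractions $K_h$, real-analytic in $h\in\R$ with $K_0=K$, and a function $\Theta(s)=s\tau+\sum_{k=1}^{N-1}s^{-k}\tau^{(k)}$ with values in $\R^d$, such that the smallest singular value $\sigma(h,\theta)$ of $1-K_hD(\theta)$ satisfies
\begin{equation}\label{eq:normal}
 c\,\sigma(1/s,\Theta(s))-Cs^{-N}\le\frac1{1+\norm{\Res(\ii s,-\calA)}}\le C\sigma(1/s,\Theta(s))+Cs^{-N}
\end{equation}
for $s\ge1$. The family $K_h$ depends only on $P_0,P_1,W$ and finitely many derivatives of $G$ and $\Lambda$ at $a$ and $b$. If $\calH$ depends smoothly on parameters, then so do the $\tau^{(k)}$.
\end{lemma}

\begin{proof}
Let $\mathfrak u(J)$ be the Lie algebra of all matrices $X$ for which $JX$ is skew-Hermitian. The function $z=G^{-1}v$ solves $z'=-(\ii h^{-1}\Lambda+B)z$ with $h=1/s$. Here $JB=G^\top P_1G'+G^\top P_0G$ is real and skew-symmetric, so $B$ lies in $\mathfrak u(J)$ and has zero diagonal.

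Suppose that the coefficient matrix takes values in $\mathfrak u(J)$ and has the form
\[
 \ii h^{-1}\Lambda+\Omega+h^kB_k+O(h^{k+1}),
\]
where $\Omega$ is a diagonal polynomial in $h$. Substituting $z=\exp(h^{k+1}X(x))\tilde z$ with $X(x)\in\mathfrak u(J)$ preserves this form and replaces $B_k$ by $B_k+[\ii\Lambda,X]$. As the $\lambda_j$ are distinct, exactly one off-diagonal $X\in\mathfrak u(J)$ makes this matrix diagonal. After $N$ steps we obtain a $J$-unitary matrix $Y(x,h)$, analytic in $h$ and with $Y(x,0)=1$, such that $(GY)^{-1}v$ solves a diagonal equation up to $O(h^N)$. The diagonal coefficients are imaginary, and there is no term of order $h^0$. By Gronwall's lemma,
\[
 \Phi_s(b)=G(b)Y(b,h)\,\e^{-\ii J\diag\Theta(s)}\,Y(a,h)^{-1}G(a)^{-1}+O(s^{-N}).
\]

Now use \eqref{eq:inout} for $z=(GY)^{-1}v$. We still have $q=|z^{\rm out}|^2-|z^{\rm in}|^2$, so the boundary condition is $z^{\rm in}=K_hz^{\rm out}$ for an analytic family of contractions. The relation $z(b)=\e^{-\ii J\diag\Theta}z(a)$ is equivalent to $z^{\rm out}=D(\Theta)z^{\rm in}$. Up to an error $O(s^{-N})$, the matrix $T_s$ therefore arises from $1-K_hD(\Theta)$ by multiplication on both sides with matrices that are bounded together with their inverses. The assertion follows from \eqref{eq:ASVW}.
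\end{proof}

The central objects are the \emph{loss} $g$ and its distribution function $\mu$:
\[
 g(h,\theta)\coloneqq1-\spr(K_hD(\theta)),\qquad\mu(h,\eps)\coloneqq|\{\theta\in\T^d:g(h,\theta)<\eps\}| .
\]
Davies and Simon \cite{DS} proved that every $d\times d$ contraction $A$ satisfies
\begin{equation}\label{eq:DS}
 \norm{(\zeta-A)^{-1}}\le\frac{\cot(\pi/4d)}{\dist(\zeta,\spec A)}\qquad(|\zeta|=1).
\end{equation}
Hence $\sigma(h,\theta)\le\dist(1,\spec K_hD(\theta))\le C\sigma(h,\theta)$. Since $D(\theta+u\ones)=\e^{-\ii u}D(\theta)$, integration along the direction $\ones$ gives
\begin{equation}\label{eq:sigmamu}
 c\,\eps\,\mu(h,\eps/2)\le|\{\theta:\sigma(h,\theta)<\eps\}|\le C\eps\,\mu(h,C\eps)\qquad(0<\eps\le2).
\end{equation}

\section{Decay exponents}\label{sec:main}

Let $H_0$ be the closed span of the eigenvectors of $\calA$ with eigenvalues in $\ii\R$. This space reduces $\calT$. We denote by $\calT_1$ and $\calA_1$ the parts of $\calT$ and $\calA$ in $H_0^\perp$. If $\calT$ is strongly stable, then $H_0=\{0\}$.

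\begin{definition}
The system has \emph{decay exponent} $\nu\in(0,\infty)$ if $\dim H_0<\infty$ and there exist $C,t_0>0$ such that
\[
 t^{-\nu}(\log t)^{-C}\le\norm{\calT_1(t)\calA_1^{-1}}\le t^{-\nu}(\log t)^{C}\qquad\text{for all }t\ge t_0 .
\]
It has decay exponent $\infty$ if $\dim H_0<\infty$ and $\calT_1$ is exponentially stable. It has decay exponent $0$ if $\dim H_0=\infty$ or if $\norm{\calT_1(t)\calA_1^{-1}}$ is not $O(t^{-\delta})$ for any $\delta>0$.
\end{definition}

For densities we understand ``almost every'' in the sense of prevalence \cite{HSY}, in the Fr\'echet space of smooth functions from $[a,b]$ to the real symmetric matrices. A set is \emph{shy} if it lies in a Borel set all of whose translates are null for some compactly supported probability measure. Countable unions of shy sets are shy, and the complement of a shy set is dense. A property holds for \emph{almost every density} if the densities for which it fails form a shy set.

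\begin{theorem}\label{thm:generic}
Let $P_0,P_1,W$ be as in Section~\ref{sec:setting}, with dissipation of rank $r\ge1$. Almost every density is strictly hyperbolic, satisfies $H_0=\ker\calA$, and falls into one of the following two cases.
\begin{enumerate}[\upshape(a)]
\item $\rho_0<1$, and $\calT_1$ is exponentially stable.
\item $\rho_0=1$, $2r<d$, and the decay exponent is $r$.
\end{enumerate}
\end{theorem}

In particular, dissipation in half of the ports almost always gives exponential decay. For all $r\ge1$ and $d>2r$, Example~\ref{ex:cells} provides a system for which $\rho_0=1$ on a non-empty open set of densities.

The second main result allows arbitrary boundary values of the density. An \emph{interior variation} of a strictly hyperbolic $\calH$ is a family $(\calH_p)$ of strictly hyperbolic densities containing $\calH$, smooth in $(p,x)$ and indexed by a connected open subset of some $\R^n$, such that all $\calH_p$ have the same Taylor series at $a$ and at $b$, and $p\mapsto\tau(p)\in\R^d$ is a submersion. Interior variations always exist. If $\psi\in C_c^\infty(a,b)$ has integral $1$, then
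\begin{equation}\label{eq:variation}
 \calH_p^{-1}\coloneqq Q+\psi\,G^{-\top}\diag(p)G^{-1}\qquad(p\in\R^d\text{ small})
\end{equation}
has the travel times $\tau+p$.

We call channel $j$ \emph{lossy} if $|Ke_j|<1$. We call it \emph{drained} if there is a path $j=j_0,\dots,j_n$, with $n\ge0$ and $K_{j_{k+1}j_k}\ne0$ for all $k$, which ends in a lossy channel.

\begin{theorem}\label{thm:exponent}
Let $\calH$ be strictly hyperbolic. There exists $\nu\in\Q_{\ge0}\cup\{\infty\}$, depending only on $P_0,P_1,W$ and the Taylor series of $\calH$ at $a$ and $b$, such that for every interior variation and Lebesgue a.e.\ $p$ the system with density $\calH_p$ has decay exponent $\nu$. Moreover, the following hold.
\begin{enumerate}[\upshape(a)]
\item If $\rho_0<1$, then $\nu=\infty$.
\item If $\rho_0=1$ and every channel is drained, then $\frac12\le\nu\le\frac{d-1}2$.
\item If some channel is not drained, then $\rho_0=1$ and $\nu\le\frac12$.
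\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:constant}
If $P_0=0$ and $G$ is constant, then Lemma~\ref{lem:normal} holds with $K_h=K$, with $\Theta(s)=s\tau$ and without error terms. The proof below then also applies to the constant densities $G|\Lambda|^{-1}G^\top$, for Lebesgue a.e.\ $|\Lambda|$. In this case $\nu=\lim_{\eps\to0}\log\mu(0,\eps)/\log\eps$.
\end{remark}

The proofs rest on four propositions, in which $N$ is fixed. The first one identifies the loss that occurs with probability about $h$.

\begin{proposition}\label{prop:scale}
Let $\rho_0=1$. Either $g(h,\cdot)\equiv0$ for all small $h>0$, in which case we put $\kappa\coloneqq\infty$, or there is a rational $\kappa>0$ with the following property. For every $n>0$ there exists $C$ such that, for all small $h>0$ and with $\ell=\log(1/h)$,
\[
 \mu(h,h^\kappa\ell^{-C})\le h\ell^{-n}\qquad\text{and}\qquad\mu(h,h^\kappa\ell^{C})\ge h\ell^{n}.
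\]
\end{proposition}

The second one shows that probability predicts correctly what the phases do.

\begin{proposition}\label{prop:hitting}
Let $\calU\subseteq(0,\infty)^d$ be a closed ball. Let $\Theta(s,\tau)$ be as in Lemma~\ref{lem:normal}, with coefficients $\tau^{(k)}$ that are smooth functions of $\tau\in\calU$. Put
\[
 \calU(S,\eps)\coloneqq\{\tau\in\calU:\sigma(1/s,\Theta(s,\tau))<\eps\text{ for some }s\in[S,2S]\}.
\]
There exists $C$ such that the following hold for all large $S$ and all $\eps\in(0,1]$.
\begin{enumerate}[\upshape(a)]
\item $|\calU(S,\eps)|\le C\int_S^{2S}\mu(1/s,C\eps)\dx s$.
\item If $\int_S^{2S}\mu(1/s,\eps)\dx s\ge(\log S)^8$, then $|\calU\setminus\calU(S,2\eps)|\le C(\log S)^{-3}$.
\end{enumerate}
\end{proposition}

To estimate $\kappa$, we introduce the \emph{contact set} $Z\coloneqq\{\theta:\sigma(0,\theta)=0\}$. It is non-empty if and only if $\rho_0=1$. The \emph{multiplicity} of $\theta\in Z$ is $\dim\ker(1-KD(\theta))$. We also put
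\[
 \Delta_h\coloneqq(1-K_h^*K_h)^{1/2},\qquad\alpha(h,\theta)\coloneqq\min_{|x|=1}\big(|(D(\theta)^{-1}-K_h)x|+|\Delta_hx|\big).
\]

\begin{proposition}\label{prop:bounds}
Let $\rho_0=1$.
\begin{enumerate}[\upshape(a)]
\item If $Z$ contains an $m$-dimensional smooth submanifold of constant multiplicity, then $\kappa\ge2/\max\{d-1-m,1\}$.
\item If every channel is drained, then $\kappa\le2$.
\item If $r\ge1$ and $|\{\theta:\alpha(0,\theta)\le\delta\}|=O(\delta^{2r+1})$ as $\delta\to0$, then $\kappa\le1/r$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:generic}
Let $r\ge1$ and $\mathcal G\coloneqq\{G\in\R^{d\times d}:G^\top P_1G=J\}$.
\begin{enumerate}[\upshape(a)]
\item The manifold $\mathcal G\times\mathcal G$ contains a null set such that, whenever $(G(a),G(b))$ lies outside it and $\rho_0=1$, we have $2r<d$ and $\kappa=1/r$.
\item The strictly hyperbolic densities for which $\calA$ has an eigenvalue in $\ii\R\setminus\{0\}$ form a shy set.
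\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Normalise $G_p(a)=G(a)$. By connectedness, $K_h$ is then the same for all $p$. The Taylor series of $\calH$ at the endpoints determine those of $G$ up to the signs of the columns. A change of these signs multiplies $K_h$ by diagonal sign matrices, which only translates $g(h,\cdot)$. So $\mu$ depends only on $N$ and on the data named in the theorem.

If $\rho_0<1$, then $\sigma\ge c$ for small $h$, and the resolvent is bounded at large frequencies by \eqref{eq:normal}. Thus $\dim H_0<\infty$, and the Gearhart--Pr\"uss theorem gives (a).

Let $\rho_0=1$. By the local normal form of submersions and Fubini's theorem we may assume that $p=\tau$ ranges over a ball $\calU$. Write $\kappa_N$ for the number from Proposition~\ref{prop:scale} that belongs to $N$.

Suppose first that $\kappa_N<N$ for some $N$. Take the least such $N$ and put $\kappa=\kappa_N$. For $S=2^k$, apply Proposition~\ref{prop:hitting}(a) with $\eps=S^{-\kappa}(\log S)^{-C}$ and Proposition~\ref{prop:hitting}(b) with $\eps=S^{-\kappa}(\log S)^C$. If $C$ is large, the exceptional sets have measure $O(k^{-2})$ by Proposition~\ref{prop:scale}. Since $\kappa<N$, the error in \eqref{eq:normal} is negligible. The Borel--Cantelli lemma shows that, for a.e.\ $\tau$ and all large $S=2^k$,
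\begin{equation}\label{eq:twosided}
 S^\kappa(\log S)^{-C}\le\sup_{S\le s\le2S}\norm{\Res(\ii s,-\calA)}\le S^\kappa(\log S)^C .
\end{equation}
In particular $\dim H_0<\infty$, so \eqref{eq:twosided} also holds for $\calA_1$. By Theorem~\ref{thm:BD} the decay exponent is $\nu\coloneqq1/\kappa$.

Otherwise $\kappa_N\ge N$ for all $N$. Then Proposition~\ref{prop:hitting}(b) applies with $\eps=S^{1-N}$ for each $N$. For a.e.\ $\tau$ the resolvent therefore obeys no polynomial bound at large frequencies. By Theorem~\ref{thm:BD} the decay exponent is $\nu\coloneqq0$.

Assertion (b) follows from Proposition~\ref{prop:bounds}(a) with $m=0$ and from Proposition~\ref{prop:bounds}(b). For (c), consider the channels that can be reached from one that is not drained. They span a $K$-invariant coordinate subspace on which $\Delta_0$ vanishes, so $K$ is unitary there. Hence $g(0,\cdot)\equiv0$ and $Z+\R\ones=\T^d$. The subanalytic set $Z$ thus contains a hypersurface of constant multiplicity, and $\kappa_N\ge2$ for all $N$ by Proposition~\ref{prop:bounds}(a).
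\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The map $(G,|\Lambda|)\mapsto G|\Lambda|^{-1}G^\top$, defined for $G\in\mathcal G$ and positive diagonal $|\Lambda|$, is onto the positive definite matrices. Its domain and range have the same dimension, so it maps null sets to null sets. A double eigenvalue is one condition on $\Lambda$ and makes the fibres at least one-dimensional. The matrices $X>0$ for which $P_1X$ has a multiple eigenvalue therefore form a semialgebraic set of codimension at least $2$. Almost every translate of a given smooth curve by a constant matrix avoids this set. Hence almost every density is strictly hyperbolic.

By the Lindel\"of property it suffices to work in a neighbourhood $\mathcal V$ of a strictly hyperbolic density. Let $V_1$ be the space of affine functions with values in the symmetric matrices. By \eqref{eq:variation} there is a $d$-dimensional space $V_2$ of functions with compact support in $(a,b)$ on which the derivative of $\tau$ is bijective at every point of $\mathcal V$, provided that $\mathcal V$ is small.

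Consider the intersection of $\mathcal V$ with any translate of $V_1\oplus V_2$. For almost every $V_1$-component, the pair $(G(a),G(b))$ avoids the null set of Proposition~\ref{prop:generic}(a). The $V_2$-component locally parametrises an interior variation. By the preceding proof, for almost every value of it we have either $\rho_0<1$, or $\rho_0=1$, $2r<d$ and \eqref{eq:twosided} with $\kappa=1/r$. These are Borel conditions on the density by \eqref{eq:ASVW}, so Fubini's theorem shows that they fail only on a shy set. Proposition~\ref{prop:generic}(b) gives $H_0=\ker\calA$.
\end{proof}

In the following examples $P_1=1$, $P_0=0$, the density is constant and diagonal, and the boundary condition is $v(a)=Kv(b)$.

\begin{example}
The family in \cite{ASVW} has $d=2$ and $K=-\frac12\left[\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right]$. Theorem~\ref{thm:exponent}(b) and Remark~\ref{rem:constant} give $\nu=1/2$, now with a lower bound at all large times. Since $2r=d$, the same boundary condition yields exponential stability for almost every variable density.
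\end{example}

\begin{example}\label{ex:cells}
Let $R$ be the rotation of the plane by $\vartheta\in(0,\pi/2)$. A \emph{cell} consists of two channels with outgoing values $x_1,x_2$ and incoming values $y_1,y_2$. It turns a signal $\xi$ into a signal $\xi'$ and a leak $l$ according to
\[
 (y_1,l_1)=R(\xi,0),\qquad(y_2,l_2)=R(x_1,l_1),\qquad(\xi',l)=R(x_2,l_2).
\]
Connect $r$ cells in series and close the loop through $d-2r\ge1$ further channels. This defines a contraction $K\colon x\mapsto y$ for which $|x|^2-|Kx|^2$ is the sum of the squared moduli of the $r$ leaks. The leaks are linearly independent functionals, so the dissipation has rank $r$. If $x_k=\zeta_ky_k$, then
\[
 l=\xi\sin\vartheta\,\big(\zeta_2(\zeta_1\cos^2\vartheta-\sin^2\vartheta)+(\zeta_1+1)\cos^2\vartheta\big).
\]

For $\vartheta=\pi/4$, the bracket has a zero at $\zeta_1=\zeta_2=\ii$, where it is a local diffeomorphism from $\T^2$ to $\bbC$. Choose these phases in every cell, and choose the remaining ones so that $1$ is an eigenvalue of $D(\theta)K$. This eigenvalue is simple. Its derivative with respect to $\theta_k$ is $-\ii|x_k|^2$, where $x$ is the unit eigenvector. So any variation of the phases in the cells can be compensated, to first order, by a phase in the loop. It follows that the $r$ leaks of the eigenvector define a submersion into $\bbC^r$ as a function of $\theta$. Its zero persists under small changes of $G(a)$ and $G(b)$, and an eigenvector without leaks has a unimodular eigenvalue. Thus $\rho_0=1$ for all densities near the given one, if that is strictly hyperbolic.

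For $\vartheta=\pi/3$, $r=1$ and $d=3$, the bracket is a multiple of $\zeta_2(\zeta_1-3)+\zeta_1+1$. Since $|\zeta_1-3|^2-|\zeta_1+1|^2=8(1-\cos\theta_1)$, the set $\{|l/\xi|<\delta\}$ has measure $\asymp\delta^{3/2}$. One $2\times2$ minor of $1-KD(\theta)$ equals $1$, so $\sigma\asymp|\det(1-KD(\theta))|=|1-\zeta_3\xi'/\xi|$, where $|\xi'/\xi|^2=1-|l/\xi|^2$. Now \eqref{eq:sigmamu} gives $\mu(0,\eps)\asymp\eps^{3/4}$. Hence $\nu=3/4$, and exponents need not be half-integers.
\end{example}

\section{Proof of Proposition~\ref{prop:scale}}\label{sec:scale}

We first show that $\mu$ has no plateaus.

\begin{lemma}\label{lem:remez}
There exists $C_0=C_0(d)$ such that $\mu(h,\eps)\le2^{-d-1}$ implies $\mu(h,\eps/C_0)\le\frac12\mu(h,\eps)$.
\end{lemma}

\begin{proof}
Let $A=K_hD(\theta)$ have the eigenvalues $\beta_1,\dots,\beta_d$. Where $g>0$, put $\Gamma\coloneqq\sum_{n\ge0}\tr(A^{*n}A^n)$. Clearly $\Gamma\ge1/(2g)$. Parseval's identity and \eqref{eq:DS} give $\Gamma\le C\sum_j(1-|\beta_j|^2)^{-1}\le C/g$.

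Moreover, $\Gamma$ is the trace of the solution of $X-A^*XA=1$. By Cramer's rule it is a quotient of trigonometric polynomials in $\theta$ whose degrees are bounded in terms of $d$. The denominator $\prod_{j,k}(1-\beta_j\overline{\beta_k})$ vanishes exactly where $g=0$. In particular,
\begin{equation}\label{eq:zeroone}
 g(h,\cdot)\equiv0\qquad\text{or}\qquad g(h,\cdot)>0\ \text{ almost everywhere},
\end{equation}
and under our hypothesis the second alternative holds.

The functions $u\mapsto\log|\e^{\ii u}-\zeta|$, $\zeta\in\bbC$, have uniformly bounded mean oscillation. The mean oscillation over a cube is controlled by the mean oscillations in the separate variables. Hence the BMO norm of $\log|P|$, for a trigonometric polynomial $P\ne0$, is bounded in terms of $d$ and the degree. Consequently $\norm{\log g(h,\cdot)}_{\rm BMO}\le C(d)$.

Cover $\{g<\eps\}$ by the maximal dyadic cubes in which it has density greater than $2^{-d-1}$. Their total measure is at most $2^{d+1}\mu(h,\eps)$, and $g\ge\eps$ on at least half of each of them. By the BMO bound, $\{g<\eps/C_0\}$ fills at most a fraction $C/\log C_0$ of each cube. It remains to choose $C_0$ large.
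\end{proof}

We use the word \emph{definable} as in Appendix~\ref{app:definable}. The volume of a definable set need not depend definably on parameters, but there is a substitute which does. For a definable $E\subseteq[0,1]^n$ put $v(E)\coloneqq|E|$ if $n=1$, and
\[
 v(E)\coloneqq\sup_{0<l\le1}l\,v(E^l),\qquad E^l\coloneqq\big\{y\in[0,1]^{n-1}:|\{u:(y,u)\in E\}|\ge l\big\},
\]
if $n\ge2$. One-dimensional fibres consist of boundedly many intervals, so $v$ is a definable function of any parameters. It is also monotone in $E$. Induction on $n$, using $|E|=\int_0^1|E^l|\dx l$ and splitting the integral at $l=v(E)$, gives
\begin{equation}\label{eq:proxy}
 v(E)\le|E|\le C_n\,v(E)\big(\log(\e/v(E))\big)^{n-1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Identify $\T^d$ with $[0,1]^d$ and define
\[
 \eps(h)\coloneqq\inf\big\{\eps>0:v(\{g(h,\cdot)<\eps\})\ge h\big\}\qquad(0<h<1).
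\]
This function is definable. So it either vanishes for all small $h$, or $\eps(h)\sim ch^\kappa$ with $\kappa\in\Q$. In the first case $|\{g(h,\cdot)=0\}|\ge h$, and $g(h,\cdot)\equiv0$ by \eqref{eq:zeroone}. In the second case \eqref{eq:proxy} yields
\[
 \mu(h,\eps(h)/2)\le Ch\ell^{d-1}\qquad\text{and}\qquad\mu(h,2\eps(h))\ge h .
\]
As $g$ is continuous and $g(0,\cdot)$ has a zero, the first inequality forces $\kappa>0$. Both assertions follow by applying Lemma~\ref{lem:remez} $O(\log\ell)$ times.
\end{proof}

\section{Proof of Proposition~\ref{prop:hitting}}\label{sec:hitting}

Put $I\coloneqq[S,2S]$ and $L\coloneqq\log S$. All constants in this section are independent of $S$ and $\eps$.

\begin{proof}[Proof of Proposition~\ref{prop:hitting}(a)]
The function $s\mapsto\sigma(1/s,\Theta(s,\tau))$ is Lipschitz, uniformly in $\tau$. If $\tau\in\calU(S,\eps)$, it is therefore less than $2\eps$ on a subinterval of $I$ of length $c\eps$. For large $s$ the map $\tau\mapsto\Theta(s,\tau)/s$ is $C^1$-close to the identity. Hence $|\{\tau\in\calU:\Theta(s,\tau)\in E\}|\le C|E|$ for every measurable $E\subseteq\T^d$. Now Fubini's theorem and \eqref{eq:sigmamu} give
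\[
 c\eps\,|\calU(S,\eps)|\le C\int_I|\{\sigma(1/s,\cdot)<2\eps\}|\dx s\le C\eps\int_I\mu(1/s,C\eps)\dx s.\qedhere
\]
\end{proof}

The difficulty in (b) is that the target $\{\sigma<2\eps\}$ may be much thinner than $1/S$. We locate inside it a piece of a hypersurface which all the curves $\Theta(\cdot,\tau)$ cross transversally. It then suffices to come close to the inner part of that piece.

\begin{proof}[Proof of Proposition~\ref{prop:hitting}(b)]
We use coordinates $(y,u)\in\T^{d-1}\times\T$ for the point $\theta=(y_1,\dots,y_{d-1},0)+u\ones$. Thus $D(y,u)=\e^{-\ii u}D(y,0)$, and $g$ does not depend on $u$. Let $\mathcal Q\coloneqq(0,2\pi)^{d-1}$.

\emph{Step 1: a hypersurface through the target.}
Near $h=0$ we can write $K_h=V_1(h)\Sigma(h)V_2(h)$ with analytic unitary matrices $V_1,V_2$ and an analytic diagonal matrix $\Sigma$ with entries in $[-1,1]$. Indeed, Rellich's theorem gives an analytic orthonormal eigenbasis of $K_h^*K_h$. Its images under $K_h$ are orthogonal, and each of them is either identically zero or a power of $h$ times a non-vanishing analytic vector. One normalises the latter vectors and completes them to a basis. For $|\zeta|\le1$ put
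\[
 U_{h,\zeta}\coloneqq V_1(h)\,b_\zeta(\Sigma(h))\,V_2(h),\qquad b_\zeta(x)\coloneqq\frac{x+\zeta}{1+\zeta x},\quad b_\zeta(\pm1)\coloneqq\pm1 .
\]
For fixed $h$ this matrix is holomorphic in $\zeta$ near the closed disc. It equals $K_h$ at $\zeta=0$ and is unitary for $|\zeta|=1$. For every $n\ge0$, the mean of $\tr(U_{h,\zeta}D)^n$ over $|\zeta|=1$ is therefore $\tr(K_hD)^n$. In other words, the mean of the eigenvalue counting measure of $U_{h,\zeta}D$ is the sum of the harmonic measures of the eigenvalues of $K_hD$.

If $g(h,(y,0))<\eps$, then $K_hD(y,0)$ has an eigenvalue $\beta$ with $|\beta|>1-\eps$. Its harmonic measure gives mass at least $1/(4\pi)$ to the points of the circle at distance less than $2\eps$ from $\beta$. So, for a set of $\zeta$ of normalised measure at least $1/(4\pi d)$, the matrix $U_{h,\zeta}D(y,0)$ has an eigenvalue $\e^{\ii u}$ with $|\e^{\ii u}-\beta|<2\eps$. For such $u$ we have $\sigma(h,(y,u))<2\eps$. At the cost of half of this measure we may require $|\im\zeta|\ge c$, and then $\norm{\partial_hU_{h,\zeta}}\le C$.

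List the real numbers $u$ for which $\e^{\ii u}$ is an eigenvalue of $U_{1/s,\zeta}D(y,0)$ in increasing order and with multiplicities, as $u_j(s,y)$, $j\in\Z$. Fix the labelling by requiring $u_1+\dots+u_d$ to be a bounded analytic branch of the argument of the determinant. Then the $u_j$ are continuous on $I\times\overline{\mathcal Q}$ and definable, also as functions of $\zeta$. By the hypothesis and Fubini's theorem we can choose $\zeta$ and $j\in\{1,\dots,d\}$ such that
\[
 E\coloneqq\big\{(s,y)\in I\times\mathcal Q:\sigma\big(1/s,(y,u_j(s,y))\big)<2\eps\big\}\qquad\text{satisfies}\qquad|E|\ge cL^8 .
\]

Put $\omega(s,\theta)\coloneqq u-u_j(s,y)$ for $\theta=(y,u)\in\mathcal Q\times\R$. Then $\e^{-\ii\omega}$ is an eigenvalue of the unitary matrix $U_{1/s,\zeta}D(\theta)$. By first order perturbation theory, along any line segment we have, outside a finite set,
\begin{equation}\label{eq:monotone}
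 \dot\omega=\sum_k|x_k|^2\dot\theta_k+O(S^{-2})\dot s
\end{equation}
with a unit eigenvector $x$. In particular $\omega$ and $u_j$ are uniformly Lipschitz. Moreover, $\dot\omega\ge c$ if $\dot s=1$ and $\dot\theta=\tau\in\calU$.

\emph{Step 2: the inner part.}
The slices $E_s\subseteq\mathcal Q$ are open, and they belong to a single definable family as $s,S,\eps,\zeta$ vary. Their boundaries in $\R^{d-1}$ have dimension at most $d-2$. For $(s,y)\in E$ let $\delta(s,y)\coloneqq\dist(y,\partial E_s)$. The covering bound in Appendix~\ref{app:definable} shows that $|\{y\in E_s:\delta(s,y)<\varrho\}|\le C\varrho$. So the part of $E$ where $\delta<L^7/S$ has measure at most $CL^7$. By dyadic pigeonholing there is $w\in[L^7/S,\pi]$ such that $\{w\le\delta<2w\}$ has measure at least $cL^7$.

For fixed $y$, the set of $s$ with $(s,y)\in E$ and $\delta(s,y)\ge w$ consists of boundedly many intervals. Removing all $s$ within distance $1$ of their endpoints costs a total measure of at most $C$. We obtain $E'\subseteq\{w\le\delta<2w\}$ with
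\begin{equation}\label{eq:inner}
 |E'|\ge cL^7\qquad\text{and}\qquad[s-1,s+1]\times B(y,w)\subseteq E\quad\text{for all }(s,y)\in E'.
\end{equation}
Let $m_s$ be the image of Lebesgue measure on $E'_s$ under $y\mapsto(y,u_j(s,y))\in\T^d$.

We claim that there exists $c_0>0$ such that, for $\tau\in\calU$ and $s\in I$,
\begin{equation}\label{eq:crossing}
 \dist(s\tau,\operatorname{supp}m_s)<c_0w\quad\text{implies}\quad\tau\in\calU(S,2\eps).
\end{equation}
Indeed, after subtracting an element of $2\pi\Z^d$, the point $s\tau$ is within $c_0w$ of $(y,u_j(s,y))$ for some $(s,y)\in E'$. Choose $c_0\ll c_1\ll1$, and note that $\Theta(s',\tau)-s'\tau=O(1/S)=o(w)$. For $|s'-s|\le c_1w$, the first coordinate of $\Theta(s',\tau)$ stays in $B(y,w)$. By \eqref{eq:monotone}, the function $s'\mapsto\omega(s',\Theta(s',\tau))$ has opposite signs at $s'=s\pm c_1w$. At a zero of this function we have $\sigma(1/s',\Theta(s',\tau))<2\eps$ by \eqref{eq:inner}. This proves \eqref{eq:crossing}.

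\emph{Step 3: Fourier coefficients.}
Put $\widehat m_s(k)\coloneqq\int\e^{-\ii k\cdot\theta}\dx m_s(\theta)$. We show that, for all integers $n,M\ge1$,
\begin{equation}\label{eq:fourier}
 \sum_{k\in\Z^d,\ |k|\le M}|\widehat m_s(nk)|^2\le CwM^2|E'_s| .
\end{equation}
Take a tent function of height $CM^d$, supported in $B(0,1/M)$, whose Fourier coefficients are non-negative and at least $1$ for $|k|\le M$. It shows that the left-hand side is at most
\[
 CM^d\int m_s\{\theta:\dist(n(\theta-\theta'),0)\le1/M\}\dx m_s(\theta').
\]
The set in the integrand consists of balls of radius $\varrho=1/(nM)$ centred on a grid of spacing $2\pi/n$. The measure $m_s$ lives on a Lipschitz graph over the $2w$-neighbourhood of $\partial E_s$. By the covering bound, each ball has $m_s$-measure at most $C\min\{w\varrho^{d-2},\varrho^{d-1}\}$. For the same reason, the support of $m_s$ meets at most $Cn^{d-2}$ of the balls if $n\le1/w$, and at most $Cwn^{d-1}$ of them if $n\ge1/w$. In both cases the integrand is at most $CwM^{2-d}$, and \eqref{eq:fourier} follows.

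\emph{Step 4: the second moment.}
Choose $\varphi\ge0$ with compact support in the open unit ball of $\R^d$ such that $\widehat\varphi(0)=1$ and $|\widehat\varphi(\xi)|\le C\exp(-|\xi|^{1/2})$. Define
\[
 F(\tau)\coloneqq\int_I\sum_{k\in\Z^d}\widehat m_s(k)\,\widehat\varphi(c_0wk)\,\e^{\ii sk\cdot\tau}\dx s .
\]
The integrand is the mollification of $m_s$ at scale $c_0w$, evaluated at $s\tau$. By \eqref{eq:crossing}, $F$ vanishes on $\calU\setminus\calU(S,2\eps)$. The term $k=0$ equals $|E'|$. Put $R\coloneqq L^3/w$, so that $R<S$. Since $|E'|\le CS$ and $w\ge1/S$, the terms with $|k|>R$ contribute $o(1)$ uniformly in $\tau$. Let $F_1$ be the sum of the terms with $0<|k|\le R$.

Majorise the indicator function of $\calU$ by a non-negative Schwartz function whose Fourier transform is supported in the unit ball. This gives
\[
 \int_\calU|F_1|^2\le C\sum_{0<|k|,|k'|\le R}\ \iint_{\{s,s'\in I:\ |sk-s'k'|\le1\}}|\widehat m_s(k)|\,|\widehat m_{s'}(k')|\dx s\dx s' .
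\]
If $|sk-s'k'|\le1$, then $|k\wedge k'|\le|k|/s'<1$. The integer vectors $k$ and $k'$ are therefore parallel. Write $k=nk_0$ with $k_0$ primitive and $n\ge1$. Then $k'=n'k_0$ with $n/3\le n'\le3n$, and $s'$ is confined to an interval of length $2/|k'|$. For fixed $(s,k)$, the admissible pairs $(s',k')$ thus have total measure at most $C/|k_0|$. Using $2|\xi\xi'|\le|\xi|^2+|\xi'|^2$, and then \eqref{eq:fourier} for dyadic $M\le2R/n$, we obtain
\[
 \int_\calU|F_1|^2\le C\int_I\sum_{n\le R}\ \sum_{0<|k_0|\le R/n}\frac{|\widehat m_s(nk_0)|^2}{|k_0|}\dx s\le C|E'|\sum_{n\le R}\frac{wR}n\le CL^4|E'| .
\]
Where $F=0$ we have $|F_1|\ge|E'|/2$. Chebyshev's inequality and \eqref{eq:inner} now give $|\calU\setminus\calU(S,2\eps)|\le CL^4/|E'|\le CL^{-3}$.
\end{proof}

\section{Proof of Proposition~\ref{prop:bounds}}\label{sec:bounds}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(a)]
Let $Z'$ be the submanifold. A circle in the direction $\ones$ meets $Z$ in at most $d$ points. After shrinking $Z'$ we may therefore assume that $\ones$ is nowhere tangent to it. Fix $\theta^0\in Z'$. For $(h,\theta)$ near $(0,\theta^0)$, let $\beta(h,\theta)$ be the product of those eigenvalues of $K_hD(\theta)$ which are close to $1$. This function is analytic.

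Unimodular eigenvalues of contractions are semisimple, and the multiplicity is constant on $Z'$. Hence $\beta=1$ on $\{0\}\times Z'$. The smooth function $1-|\beta|^2$ is non-negative for both signs of $h$, so
\[
 g(h,\theta)\le1-|\beta(h,\theta)|^2\le C\big(h^2+\dist(\theta,Z')^2\big).
\]
As $g$ is constant in the direction $\ones$, it follows that $\mu(h,\eps)\ge c\eps^{(d-1-m)/2}$ for $Ch^2\le\eps\le1$. If $\kappa\ge2$, there is nothing to prove. If $\kappa<2$, we may take $\eps=h^\kappa\ell^{-C}$, and Proposition~\ref{prop:scale} gives $\kappa(d-1-m)/2\ge1$.
\end{proof}

For the other two assertions, suppose that $g(h,\theta)<\eps\le1$. Then $K_hx=\beta D(\theta)^{-1}x$ for a unit vector $x$ and some $\beta$ with $|\beta|>1-\eps$. Thus $|\Delta_hx|^2\le2\eps$, and $\alpha(h,\theta+u\ones)\le4\sqrt\eps$ whenever $|u-\arg\beta|\le\sqrt\eps$. Therefore
\begin{equation}\label{eq:mualpha}
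 \mu(h,\eps)\le C\eps^{-1/2}\,|\{\theta:\alpha(h,\theta)\le4\sqrt\eps\}| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(b)]
Write $\zeta_k=\e^{\ii\theta_k}$ and $\Xi=\diag(\zeta_k)=D(\theta)^{-1}$. Let $\delta>0$ be small. Let $E_j$ be the set of all $\theta$ for which some unit vector $x$ with $|x_j|\ge d^{-1/2}$ satisfies $|(\Xi-K_h)x|+|\Delta_hx|\le\delta$. The sets $E_1,\dots,E_d$ cover $\{\alpha(h,\cdot)\le\delta\}$.

Suppose that $\theta,\theta'\in E_j$ differ only in the $j$-th coordinate, and let $x,x'$ be corresponding vectors. Then
\[
 \langle\Xi x,\Xi'x'\rangle=\langle K_hx,K_hx'\rangle+O(\delta)=\langle x,x'\rangle+O(\delta),
\]
which means that $|\zeta_j-\zeta_j'|\,|x_j|\,|x_j'|\le C\delta$. So the fibres of $E_j$ in the $j$-th direction have measure at most $C\delta$.

Next consider $P\coloneqq\Delta_h\operatorname{adj}(\Xi-K_h)e_j$. Each entry of $P$ is the determinant of $\Xi-K_h$ with the $j$-th row replaced by a row of $\Delta_h$. Hence $|P|\le C\delta$ on $E_j$. Moreover, $P$ does not depend on $\zeta_j$ and is affine in each of the other variables.

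We claim that $P\not\equiv0$ for $h=0$. For large $|\zeta_k|$ we have
\[
 \Delta_0(\Xi-K)^{-1}e_j=\sum_{n\ge0}\Delta_0(\Xi^{-1}K)^n\Xi^{-1}e_j ,
\]
which is a sum over the paths starting at $j$. Let $j_0,\dots,j_n$ be a shortest path from $j$ to a lossy channel. Since $j_k$ has distance $k$ from $j$, no other path starting at $j$ visits precisely these channels once each. The coefficient of $\prod_k\zeta_{j_k}^{-1}$ is thus $\big(\prod_kK_{j_{k+1}j_k}\big)\Delta_0e_{j_n}\ne0$, which proves the claim. By continuity, some coefficient of $P$ has modulus at least $c$ for all small $h$.

On the unit circle, $|\{\zeta:|\xi\zeta+\xi'|\le\delta\}|\le C\delta/\max\{|\xi|,|\xi'|\}$. Induction on the number of variables therefore gives $|\{|P|\le C\delta\}|\le C\delta|\log\delta|^d$. Altogether $|E_j|\le C\delta^2|\log\delta|^d$. By \eqref{eq:mualpha} we have $\mu(h,\eps)\le C\sqrt\eps\,|\log\eps|^d$ for all small $h$ and $\eps$, and Proposition~\ref{prop:scale} yields $\kappa\le2$.
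\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounds}(c)]
Since $\norm{K_h-K}\le Ch$ for small $h>0$, we have $\alpha(0,\theta)\le\alpha(h,\theta)+C\sqrt h$. With $\eps=h^{1/r}\ge h$, the estimate \eqref{eq:mualpha} and the hypothesis give $\mu(h,h^{1/r})\le Ch$. By Proposition~\ref{prop:scale} this is impossible if $\kappa>1/r$.
\end{proof}

\section{Proof of Proposition~\ref{prop:generic}}\label{sec:generic}

After a constant real change of basis we may assume that $P_1=J$. Then $\mathcal G$ is the group $O(J)$. Let $\calN\subseteq\ker W\subseteq\bbC^{2d}$ be the null space of $q$, and let $\mathbb S$ be its unit sphere. The space $\calN$ has dimension $d-r$ and is spanned by real vectors. So every $(y,x)\in\calN$ satisfies both $\langle Jy,y\rangle=\langle Jx,x\rangle$ and $y^\top Jy=x^\top Jx$. If $r=d$, then $\rho_0<1$ and $\calA$ has no imaginary eigenvalues. Hence we assume $r<d$.

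We shall consider maps into the manifold
\[
 \mathcal M\coloneqq\{(z,z')\in\bbC^{2d}\setminus\{0\}:\langle Jz,z\rangle=\langle Jz',z'\rangle\},
\]
in which the diagonal has real codimension $2d-1$. Such a map is \emph{transversal} to the diagonal at a point where $z=z'$ if and only if the real multiples of $z$ are the only vectors $\eta$ with $\re\langle J(\dot z-\dot z'),\eta\rangle=0$ for all variations.

\begin{proof}[Proof of Proposition~\ref{prop:generic}(a)]
Put $\gamma=(\gamma_a,\gamma_b)\coloneqq(G(a)^{-1},G(b)^{-1})$ and $\Psi(\theta)\coloneqq\e^{-\ii J\diag\theta}$. Define
\[
 \Pi_\gamma\colon\T^d\times\mathbb S\to\mathcal M,\qquad\Pi_\gamma(\theta,(y,x))=(z,z')\coloneqq(\gamma_by,\Psi(\theta)\gamma_ax),
\]
and let $\mathcal I_\gamma$ be the preimage of the diagonal. The space $\calN$ corresponds to the boundary values with $z^{\rm in}=Kz^{\rm out}$ and $z^{\rm out}\in\ker\Delta_0$. For these values $|z-z'|=|(D(\theta)^{-1}-K)z^{\rm out}|$. Consequently $Z$ is the projection of $\mathcal I_\gamma$ to $\T^d$, the fibre over a point of multiplicity $k$ is a sphere of dimension $2k-1$, and
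\begin{equation}\label{eq:alphaz}
 \min_{\mathbb S}|z-z'|\le C\alpha(0,\theta).
\end{equation}
Given $\theta$, we say that the indices $j,k$ are in the same \emph{class} if $\Psi_{jj}^2=\Psi_{kk}^2$. We call $\theta$ \emph{regular} if all classes are singletons.

\emph{Step 1: for a.e.\ $\gamma$, the support of $z$ meets at least two classes at every point of $\mathcal I_\gamma$.}
If the support lies in one class, then
\begin{equation}\label{eq:oneclass}
 y=\e^{\ii\phi}Ox,\qquad(y,x)\in\calN\setminus\{0\},
\end{equation}
where $\phi\in\R$ and $O=\gamma_b^{-1}\varsigma\gamma_a$ for a diagonal sign matrix $\varsigma$. It suffices to show that \eqref{eq:oneclass} is solvable only for a null set of $O\in O(J)$. Prescribing $O$ on one non-zero real vector is a condition of codimension $d-1$. Prescribing it on two independent real vectors has codimension $2d-3$.

If $\e^{\ii\phi}=\pm1$, we can take $(y,x)$ real. The real lines in $\calN$ form a set of dimension $d-r-1<d-1$, so this case gives a null set.

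Now let $\e^{\ii\phi}\notin\R$. If $x$ is a multiple of a real vector, we may assume that it is real. Taking imaginary parts gives $(Ox,0)\in\calN$ and hence $(Ox,x)\in\calN$, which is the previous case. Otherwise $\re x$ and $\im x$ are independent, and $x^\top Jx=y^\top Jy=\e^{2\ii\phi}x^\top Jx$ shows that $x^\top Jx=0$.

If $x^\top Jx$ does not vanish identically on $\calN$, then $\phi$ and the complex line through $(y,x)$ range over a set of dimension at most $1+2(d-r-2)<2d-3$. If it does, then the real points of $\calN$ project onto totally isotropic subspaces $\calN_b,\calN_a\subseteq\R^d$, whose dimensions are at most $d/2$. In this case $O$ maps a plane in $\calN_a$ into $\calN_b$. Such partial maps form a set of dimension at most $2(d/2-2)+d<2d-3$. Both alternatives give null sets.

\emph{Step 2: transversality.}
Consider a point with $z=z'$ at which the support of $z$ meets two classes. Varying $\gamma$ and $\theta$ gives $J(\dot z-\dot z')=Xz$, where $X$ runs through the sum of three spaces: the real skew-symmetric matrices, their conjugates by $\Psi$, and the imaginary diagonal matrices.

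Suppose that $\re\langle Xz,\eta\rangle=0$ for all these $X$. Then the skew-Hermitian matrix $M\coloneqq z\eta^*-\eta z^*$ is orthogonal to the three spaces. Thus $M$ and $\Psi^{-1}M\Psi$ have imaginary entries, which makes $M$ block diagonal with respect to the classes, and the diagonal of $M$ vanishes. If $M\ne0$, its range contains $z$, so at least two blocks are non-zero. As $\operatorname{rank}M\le2$, both have rank one. But a skew-Hermitian matrix of rank one has a non-zero diagonal entry. Hence $M=0$ and $\eta\in\R z$.

The argument still works if $\theta$ is constrained to a hypersurface $\{\Psi_{jj}^2=\Psi_{kk}^2\}$ with $j\ne k$. The diagonal of $M$ is then supported in $\{j,k\}$, which lies in a single class.

By Step~1 and the parametric transversality theorem, for a.e.\ $\gamma$ the map $\Pi_\gamma$ and its restrictions to these hypersurfaces are transversal. If $\rho_0=1$, then $\mathcal I_\gamma$ is a non-empty compact manifold of dimension
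\[
 d+(2d-2r-1)-(2d-1)=d-2r ,
\]
and its part over the non-regular $\theta$ has smaller dimension. Since the fibres over $Z$ have dimension at least $1$, we obtain $2r<d$ and $\dim Z\le d-2r-1$.

Transversality and compactness also show that the distance to $\mathcal I_\gamma$ is at most $C|z-z'|$. By \eqref{eq:alphaz}, the set $\{\alpha(0,\cdot)\le\delta\}$ lies within distance $C\delta$ of $Z$. Its measure is therefore $O(\delta^{2r+1})$, and Proposition~\ref{prop:bounds}(c) gives $\kappa\le1/r$.

\emph{Step 3: multiplicities.}
At regular $\theta$, the three spaces in Step~2 span all skew-Hermitian matrices. So $(\gamma,\theta)\mapsto\gamma_b^{-1}\Psi(\theta)\gamma_a$ is a submersion into the group $U(J)$ there. Prescribing an element of $U(J)$ on a $k$-dimensional complex subspace has codimension $d^2-(d-k)^2$. The $k$-dimensional subspaces of $\calN$ form a manifold of real dimension $2k(d-r-k)$. The elements of $U(J)$ whose graph meets $\calN$ in dimension $k$ therefore form a semialgebraic set of codimension at least $k^2+2kr$.

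For a.e.\ $\gamma$, the regular points of multiplicity $k$ thus form a set of dimension at most $d-k^2-2kr$. The part of $\mathcal I_\gamma$ above them has dimension at most $d-2kr-(k-1)^2$, which is less than $d-2r$ if $k\ge2$. It follows that the points of multiplicity one form a definable set of dimension $d-2r-1$. Proposition~\ref{prop:bounds}(a) gives $\kappa\ge1/r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}(b)]
The number $-\ii s$ is an eigenvalue of $\calA$ if and only if $(y,\Phi_s(b)x)\in\mathcal M$ lies on the diagonal for some $(y,x)\in\mathbb S$. Consider such a solution, with $s\ne0$ and $\calH$ strictly hyperbolic. We show that variations of the density alone give transversality.

Put $v\coloneqq\Phi_sx$, and let $w$ solve the same differential equation with $w(b)=\eta$. Since $\Phi_s$ is $J$-unitary, a variation $\dot Q$ gives
\[
 \re\langle J\dot\Phi_s(b)x,\eta\rangle=s\int_a^b\im\langle\dot Qv,w\rangle .
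\]
If this vanishes for all smooth real symmetric $\dot Q$, then $M\coloneqq vw^*-wv^*$ is real and skew-symmetric on $[a,b]$. Taking imaginary parts in the differential equation for $M$ gives $JQM=MQJ$. Thus $G^{-1}MG^{-\top}$ commutes with $\Lambda$. It is therefore both diagonal and skew-symmetric, so $M=0$ and $\eta\in\R v(b)$.

Hence some finite-dimensional space $V$ of perturbations gives transversality at this solution and at all nearby ones. We have $\dim(\R\times\mathbb S)=2d-2r<2d-1$. On every translate of $V$, almost every density therefore has no solution in this neighbourhood. Countably many such neighbourhoods cover all solutions, which proves the assertion.
\end{proof}

\section{Conclusion}

Individual port-Hamiltonian systems can decay arbitrarily slowly \cite{ASVW}. For almost all travel times, however, the rate is determined by the boundary data through the distribution function of a spectral radius, and a polynomial rate has a rational exponent. For almost every smooth density the decay is exponential or its exponent is the rank of the dissipation. We have not determined the optimal powers of the logarithm. Rough densities, and families in which some travel times are tied to each other, are not covered by the theorems above.

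\appendix

\section{Background on semi-uniform stability}\label{app:semigroups}

Let $-A$ generate a bounded $C_0$-semigroup $U$ on a Hilbert space, and suppose that $A$ has no spectrum on $\ii\R$. Put
\[
 M(\eta)\coloneqq\sup_{|s|\le\eta}\norm{\Res(\ii s,-A)},\qquad M_{\log}(\eta)\coloneqq M(\eta)\big(\log(1+M(\eta))+\log(1+\eta)\big).
\]
By the Gearhart--Pr\"uss theorem, $U$ is exponentially stable if $M$ is bounded. In the remaining case we use the following result, in which the inverses are generalised inverses.

\begin{theorem}[\cite{BD}; see also {\cite[Appendix~A]{ASVW}}]\label{thm:BD}
If $M$ is unbounded, then there exist $c,C>0$ such that, for all large $t$,
\[
 \frac c{M^{-1}(Ct)}\le\norm{U(t)A^{-1}}\le\frac C{M_{\log}^{-1}(t/C)} .
\]
\end{theorem}

\section{Background on subanalytic sets}\label{app:definable}

We call a set or a function \emph{definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\rm an}$. This class contains the semialgebraic sets and the restrictions of analytic functions to compact boxes. It is closed under Boolean operations and projections, and hence under suprema and infima. We use the following facts; see \cite{DM} for (i)--(iii) and \cite[Chapter~5]{YC} for (iv).
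\begin{enumerate}[(i)]
\item A definable set is a finite union of smooth submanifolds. The boundary of a definable subset of $\R^n$ has dimension less than $n$. If all fibres of a definable surjection have dimension $k$, then the dimensions of its domain and its range differ by $k$.
\item The members of a definable family have a uniformly bounded number of connected components.
\item A definable function $f\colon(0,1)\to[0,\infty)$ either vanishes near $0$ or satisfies $f(h)\sim ch^\kappa$ as $h\to0$, for some $c>0$ and $\kappa\in\Q$.
\item \emph{Covering bound.} For every definable family of sets of dimension at most $m$ there exists $C$ such that, for $0<\varrho\le\varrho'$, the intersection of any member with any ball of radius $\varrho'$ can be covered by $C(\varrho'/\varrho)^m$ balls of radius $\varrho$.
\end{enumerate}

\end{document}
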